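\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}

\title{Distributed CONGEST Approximation of Bipartite\\ Weighted Vertex Cover without Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Faour, Fuchs, Kuhn; OPODIS '21] that a $(1+\eps)$-approximate minimum weighted vertex cover of a bipartite graph can be computed deterministically in $\poly\big(\frac{\log n}{\eps}\big)$ rounds of the \CONGEST model. The original proof starts from a fractional matching and removes its short augmenting paths by solving a sequence of set cover problems. We instead compute a fractional vertex cover with a one-line update rule, cluster its support, and round it with one threshold per cluster. The proof uses no external results. In particular, it includes full proofs for the fractional algorithm and for the clustering. The round complexity is $O(\log^7 n/\eps^4)$.
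\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

The minimum weighted vertex cover (MWVC) problem asks for a lightest set of nodes that meets every edge of a graph. In bipartite graphs, its linear programming relaxation has an integral optimal solution, and the problem can be solved in polynomial time~\cite{egervary,konig}. We study it in the distributed setting, where the input graph is also the network. Messages are unbounded in the \LOCAL model and have $O(\log n)$ bits in the \CONGEST model~\cite{peleg}.

\paragraph{Distributed Complexity of Vertex Covers.}
In general graphs, a $(2+\eps)$-approximation of MWVC can be computed with small messages in $O(\log n\cdot\log(1/\eps))$ rounds~\cite{kvy}. In the \LOCAL model, a $(1+\eps)$-approximation takes $\poly\big(\frac{\log n}{\eps}\big)$ rounds~\cite{gkm,rg}, and for small constant $\eps$, $\Omega(\log n)$ rounds are necessary even in bipartite graphs of degree $3$~\cite{gs}. In the \CONGEST model, Censor-Hillel~\cite{ch} recently obtained a $(1+\eps)$-approximation for general unweighted graphs in $O(n\log n/\eps)$ rounds. For bipartite graphs, Faour and Kuhn~\cite{fk} achieved $\poly\big(\frac{\log n}{\eps}\big)$ rounds in the unweighted case, and Faour, Fuchs, and Kuhn~\cite{ffk} extended this to node weights. We are not aware of any other proof of the weighted result.

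\paragraph{The Approach via Augmenting Paths.}
The proof in~\cite{ffk} first reduces the problem to graphs of small diameter, using an auxiliary $4$-approximation and a clustering in which clusters are three hops apart. In each cluster, it computes a nearly optimal solution of the dual matching problem with the algorithm of~\cite{ako}. A construction going back to K\H{o}nig and to Feige, Mansour, and Schapire~\cite{fms} turns this solution into a vertex cover, provided that it has no short augmenting paths. Most of the work lies in meeting this condition. For each path length, the algorithm counts augmenting paths, runs a distributed greedy set cover algorithm on them, and modifies the node weights. The resulting loss is bounded through fractional matchings in a hypergraph of paths.

\subsection{Our Contributions}

We give a simpler proof of the first main theorem of Faour, Fuchs, and Kuhn~\cite[Theorem~1.1]{ffk}, under the same assumptions and with an explicit polynomial.

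\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. In bipartite graphs with polynomially bounded integer node weights, a $(1+\eps)$-approximate minimum weighted vertex cover can be computed by a deterministic \CONGEST algorithm in $O(\log^7 n/\eps^4)$ rounds. The bipartition need not be given.
\end{theorem}

The simplification comes from two observations. First, it is easier to round a fractional \emph{cover} than to extract a cover from a fractional matching. Threshold rounding works for every feasible fractional cover, so the whole treatment of augmenting paths disappears. Second, if the fractional values are multiples of $1/K$, the nodes of nonzero value weigh only $O(K)$ times the optimum. It therefore suffices to cluster these nodes, with their original weights, into nonadjacent clusters. This removes the auxiliary approximation, the three-hop separation, and the need to run an optimization algorithm inside each cluster.

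Our contribution is this route to the theorem. The individual ingredients are known, or are variants of known ones:
\begin{itemize}
\item Threshold rounding for bipartite vertex cover is folklore; see, e.g., \cite[Section~2.2]{ww}. Choosing the lightest of several candidate covers also appears in~\cite{fk,ffk}.
\item The clustering algorithm and its analysis are those of Rozho\v{n} and Ghaffari~\cite{rg}, with weights in place of cardinalities. Weighted versions are also used in~\cite{fk,ffk}.
\item Our fractional algorithm is a multiplicative weights method~\cite{ahk} in the tradition of~\cite{ln,young}. Distributed approximation schemes for the fractional problem are known~\cite{kmw,ako,low}, and one is stated in~\cite[Theorem~A.3]{ffk}. We use a rule chosen for its short analysis. It resembles the doubling rule in the proof of~\cite[Theorem~3.1]{ffk}, except that edge values can also decrease.
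\item Passing to a subgraph whose weight is comparable to the optimum, so that a small fraction of it can be given away, is a familiar use of the Nemhauser--Trotter theorem~\cite{nt}; see, e.g., \cite{ch}. The support of an approximate fractional cover plays this role here.
\end{itemize}
We prove all of these ingredients in the form in which we need them. The result of~\cite{ffk} for non-bipartite graphs (their Theorem~1.2) uses the bipartite theorem as a black box, so our algorithm can be substituted there. We do not revisit their matching algorithms or their lower bound.

\paragraph{Organization of the paper:}
Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:overview} states the three lemmas on which the algorithm rests and proves the rounding lemma. Section~\ref{sec:details} analyzes the fractional algorithm and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:tools} proves the clustering lemma.

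\section{Model and Preliminaries}\label{sec:model}

\subsection{Notation and Problem Definitions}

Let $G=(V,E,w)$ be an $n$-node graph with positive integer node weights.\footnote{Nodes of weight zero, if allowed, can be put into the cover and removed at the start.} For $X\subseteq V$, let $w(X):=\sum_{v\in X}w(v)$. We write $\OPT$ for the minimum weight of a vertex cover of $G$.

For an integer $K\ge1$, a \emph{$K$-cover} $z$ assigns an integer $z_v\ge0$ to each node so that $z_u+z_v\ge K$ for every edge $\{u,v\}$. Thus $z/K$ is a fractional vertex cover. The \emph{cost} of $z$ is $\cost(z):=\sum_{v\in V}w(v)z_v$, and its \emph{support} is $\{v\in V: z_v\ge1\}$.

\subsection{Communication Model}

Computation proceeds in synchronous rounds, and in each round a node may send $O(\log n)$ bits to each neighbor. A node initially knows its identifier, its weight, $\eps$, and a common integer $b=O(\log n)$. Identifiers are distinct $b$-bit strings, so $n\le 2^b$, and all weights are at most $2^b$. Knowing such a bound is the usual convention, and~\cite{ffk} also relies on it through~\cite{rg}. At the end, each node must know whether it is in the cover.

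\subsection{Low-Diameter Clustering}\label{sec:defclustering}

For $d\ge1$, a \emph{depth-$d$ clustering} of a set $U\subseteq V$ consists of a set $D\subseteq U$ of \emph{deleted} nodes and a partition of $U\setminus D$ into \emph{clusters}, with the following properties.
\begin{enumerate}
\item No edge joins two different clusters.
\item Each cluster $C$ has a rooted tree in $G$ of depth at most $d$ that contains $C$ and possibly other nodes. Every node lies in at most $b+1$ of these trees.
\end{enumerate}
Clusters and their trees are named by distinct $b$-bit labels. Each node knows its cluster, if it has one. For each tree containing it, it knows its parent, its children, and the parity of its depth.

In an \emph{aggregation}, each root learns a sum of $O(b)$-bit integers held by the nodes of its tree, and broadcasts one bit in reply. An edge lies in at most $b+1$ trees, so an aggregation on all trees at once takes $O(bd)$ rounds.

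\section{Technical Overview}\label{sec:overview}

The algorithm computes a cheap $K$-cover for $K=\Theta(1/\eps)$, clusters its support, and rounds in each cluster. Only the last step uses that $G$ is bipartite.

\subsection{Computing a Fractional Cover}

\begin{lemma}\label{lem:fractional}
For every integer $K\ge1$, a $K$-cover of cost at most $(K+5)\cdot\OPT$ can be computed deterministically in $O(bK^2)$ rounds.
\end{lemma}

Each edge holds a positive value, and a node is \emph{tight} if the values of its edges add up to at least its weight. An edge repeatedly raises its value if it has no tight endpoint and lowers it if it has two. No single value can grow too much, so on average every edge has at least about one tight endpoint. The total value cannot drop below zero, which forces the tight nodes to weigh on average at most about $\OPT$. Counting how often each node is tight thus gives a good fractional cover. The proof is in Section~\ref{sec:fractional}.

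\subsection{Reducing to Small Diameter}

\begin{lemma}[Weighted form of \cite{rg}]\label{lem:clustering}
For every $U\subseteq V$ and every integer $q\ge1$, a depth-$2qb^3$ clustering of $U$ with $w(D)\le w(U)/q$ can be computed deterministically in $O(q^2b^7)$ rounds.
\end{lemma}

The proof is in Appendix~\ref{sec:tools}. We will put all deleted nodes into the cover. This would be too expensive for $U=V$, since $w(V)$ can be much larger than $\OPT$. The support $U$ of a $K$-cover $z$, however, satisfies $w(U)\le\cost(z)$. Moreover, nodes outside the support need no cluster, because all their neighbors have value at least $K$ and will be selected anyway.

\subsection{Rounding with One Threshold per Cluster}

Suppose that $G$ is bipartite and that we have a $K$-cover $z$ and a depth-$d$ clustering of its support, with deleted set $D$.

\begin{mdframed}[backgroundcolor=gray!10]
\textbf{Threshold Rounding}
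\begin{enumerate}
\item Split each cluster $C$ into the sets $A$ and $B$ of its nodes at even and odd depth in its tree.
\item For $t=1,\dots,K$, define the candidate
\[
S_t(C):=\{v\in A: z_v\ge t\}\ \cup\ \{v\in B: z_v\ge K+1-t\}.
\]
\item Output the union $S$ of $D$ and one lightest candidate from each cluster.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:rounding}
The set $S$ is a vertex cover of $G$ with $w(S)\le w(D)+\cost(z)/K$. It can be computed deterministically in $O(Kbd)$ rounds.
\end{lemma}

\begin{proof}
A node $v$ of a cluster $C$ lies in exactly $\min\{z_v,K\}$ of the $K$ candidates of $C$. The lightest candidate therefore weighs at most $\frac1K\sum_{v\in C}w(v)z_v$. Summing over the clusters gives the bound on $w(S)$.

Consider an edge $\{u,v\}$ with no endpoint in $D$. If one endpoint, say $u$, has $z_u=0$, then $z_v\ge K$. In this case $v$ belongs to a cluster and to all its candidates, so $v\in S$. Otherwise both endpoints belong to clusters, and hence to the same cluster $C$. Their depths have different parities, since $G$ has no odd cycle. Say that $u\in A$ and $v\in B$. If some $S_t(C)$ contained neither, we would have $z_u+z_v\le(t-1)+(K-t)<K$, a contradiction. Thus $S$ is a vertex cover.

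The candidates are weighed one after another in $K$ aggregations. In each of them, the root replies whether the current candidate is the lightest so far.
\end{proof}

\section{Technical Details: Weighted Vertex Cover Algorithm}\label{sec:details}

\subsection{The Fractional Algorithm}\label{sec:fractional}

Let $k:=K+3$ and $L:=3bk$. For edge values $y_e$, we write $y(v):=\sum_{e\ni v}y_e$ and $Y:=\sum_{e\in E}y_e$.

\begin{mdframed}[backgroundcolor=gray!10]
\textbf{Computing a \boldmath$K$-Cover}
\begin{enumerate}
\item Set $y_e:=2^{-b}$ for every edge $e$.
\item Repeat $kL$ times: call a node $v$ \emph{tight} if $y(v)\ge w(v)$, let $r_e\in\{0,1,2\}$ be the number of tight endpoints of $e$, and update all edges simultaneously by
\[
y_e\ \leftarrow\ y_e\cdot\Big(1+\frac{1-r_e}{k}\Big).
\]
\item Let $c_v$ be the number of iterations in which $v$ was tight, and output $z_v:=\lfloor c_v/L\rfloor$.
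\end{enumerate}
\end{mdframed}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:fractional}}]
In each iteration, every node tells its neighbors whether it is tight. Both endpoints of $e$ can then update $y_e$ locally. The algorithm thus takes $kL=O(bK^2)$ rounds, with one-bit messages.

At all times, every node $v$ satisfies
\begin{equation}\label{eq:load}
y(v)\le(1+1/k)\,w(v).
\end{equation}
Indeed, initially $y(v)\le1\le w(v)$. If $v$ is tight, none of its edge values increases. If it is not, then $y(v)<w(v)$, and $y(v)$ grows by a factor of at most $1+1/k$. Summing over the nodes of an optimal vertex cover shows that $Y\le\OPT$ initially and that $Y\le(1+1/k)\OPT$ at all times.

\medskip\noindent\emph{Cost.}
Consider an iteration in which $X$ is the set of tight nodes. Before the update, we have $\sum_e r_ey_e=\sum_{v\in X}y(v)\ge w(X)$. The change in $Y$ is therefore
\[
\frac1k\Big(Y-\sum_{e\in E}r_ey_e\Big)\ \le\ \frac1k\Big((1+1/k)\OPT-w(X)\Big).
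\]
The total change over all $kL$ iterations is at least $-\OPT$, because $Y$ starts at a value of at most $\OPT$ and stays nonnegative. Adding up and multiplying by $k$, we get
\[
\sum_{v\in V}w(v)c_v\ \le\ (k+1)L\cdot\OPT+k\cdot\OPT\ \le\ (k+2)L\cdot\OPT.
\]
Hence $\cost(z)\le(k+2)\OPT=(K+5)\OPT$.

\medskip\noindent\emph{Feasibility.}
Fix an edge $e=\{u,v\}$. Its value starts at $2^{-b}$ and, by~\eqref{eq:load}, ends at no more than $2^{b+1}$. So $\ln y_e$ increases in total by at most $3b=L/k$. On the other hand, $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$, so each iteration changes $\ln y_e$ by at least $(1-r_e)/k-1/k^2$. The numbers $r_e$ add up to $c_u+c_v$ over all iterations, and therefore
\[
\frac{kL-c_u-c_v}{k}-\frac{kL}{k^2}\ \le\ \frac Lk .
\]
This says that $c_u+c_v\ge(k-2)L$. Each of the two floors loses less than $1$, so $z_u+z_v>k-4$. By integrality, $z_u+z_v\ge k-3=K$.
\end{proof}

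\subsection{Combining the Three Steps}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $K:=\lceil6/\eps\rceil$ and $q:=K(K+5)$. By Lemma~\ref{lem:fractional}, we compute a $K$-cover $z$ with $\cost(z)\le(K+5)\OPT$. Its support $U$ satisfies $w(U)\le\cost(z)$, so Lemma~\ref{lem:clustering} gives a clustering of $U$ with $w(D)\le\cost(z)/q\le\OPT/K$. Lemma~\ref{lem:rounding} then yields a vertex cover $S$ with
\[
w(S)\ \le\ \frac{\OPT}{K}+\frac{K+5}{K}\cdot\OPT\ \le\ (1+\eps)\cdot\OPT.
\]
The three steps take $O(bK^2)+O(q^2b^7)+O(Kqb^4)=O(\log^7n/\eps^4)$ rounds.
\end{proof}

\appendix
\section{Basic Tools: Low-Diameter Clustering}\label{sec:tools}

We prove Lemma~\ref{lem:clustering} by following Rozho\v{n} and Ghaffari~\cite[Section~2.1]{rg}. The algorithm runs on $G[U]$. Every undeleted node carries a $b$-bit label, which is initially its identifier. A cluster is a nonempty set consisting of all undeleted nodes with a given label. The tree of a label initially consists of the node with that identifier. Nodes never leave a tree: they continue to relay its messages after being relabeled or deleted.

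There are $b$ phases. In phase $i$, an undeleted node or a cluster is \emph{blue} if the $i$-th bit of its current label is $0$, and \emph{red} otherwise.

\begin{mdframed}[backgroundcolor=gray!10]
\textbf{Clustering: Phase \boldmath$i\in\{1,\dots,b\}$}\\[1mm]
Repeat the following step $2qb^2$ times.
\begin{enumerate}
\item Every red node with a blue neighbor picks the blue neighbor of smallest identifier and proposes to that neighbor's cluster.
\item Every blue cluster $C$ considers its (possibly empty) set $P$ of proposers.
\begin{itemize}
\item If $w(P)>w(C)/(qb)$, then $C$ \emph{accepts}. Each node of $P$ takes the label of $C$ and, unless it is already in the tree of $C$, joins it as a child of the neighbor it picked.
\item Otherwise $C$ \emph{rejects}, and the nodes of $P$ are deleted.
\end{itemize}
\end{enumerate}
\end{mdframed}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:clustering}}]
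Within a phase, blue nodes keep their labels and are not deleted, and no node turns red. Every red node that has a blue neighbor at the start of a step is blue or deleted at its end. Hence, once a blue cluster rejects, it has no red neighbor and does not change for the rest of the phase.

\medskip\noindent\emph{Deleted weight.}
In one phase, a blue cluster $C$ deletes nodes only at its first rejection, and these nodes weigh at most $w(C)/(qb)$. At that time $C$ has its final node set for the phase, and these sets are disjoint. Each phase thus deletes weight at most $w(U)/(qb)$, and so $w(D)\le w(U)/q$.

\medskip\noindent\emph{Separation.}
A blue cluster that accepted in every step of a phase would reach a weight greater than $(1+\frac1{qb})^{2qb^2}\ge2^{2b}\ge w(U)$, which is impossible. Every blue cluster therefore rejects at some point, and no edge joins a red node to a blue node at the end of the phase.

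It follows by induction that after phase $i$, the labels of adjacent undeleted nodes agree in their first $i$ bits. Indeed, during phase $i$ a node only copies the label of a neighbor, which leaves its first $i-1$ bits unchanged, and we have just shown agreement in bit $i$. After phase $b$, no edge joins different clusters.

\medskip\noindent\emph{Trees and round complexity.}
There are $2qb^3$ steps, and each adds at most $1$ to the depth of any tree. A node changes its label at most once per phase, so it lies in at most $b+1$ trees. In a step, neighbors exchange labels, and each proposer sends its weight to the neighbor it picked. Two aggregations then let the root of each blue cluster learn $w(C)$ and $w(P)$ and announce its decision. One further round passes this decision, and the parity of the depth, to the proposers. A step thus takes $O(qb^4)$ rounds, for a total of $O(q^2b^7)$.
\end{proof}

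\end{document}
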